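# A Bethe Hessian theory of spectral clustering at the Kesten–Stigum threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that one Hermitian matrix reaches the Kesten–Stigum threshold in every model where finitely many latent classes are observed through independent pairwise measurements that carry no first-order information. The measurements may be sparse, dense, or any mixture of the two. The result follows from a general theorem on the Bethe Hessian of independent matrix-valued weights: its negative outliers correspond exactly to the eigenvalues of the mean matrix that exceed one. Below the threshold, functions of degree $o(n)$ cannot strongly detect the classes. For contextual block models with bounded degrees, high-dimensional attributes and any fixed number of classes of arbitrary proportions, the threshold is $\|\sum_v d_vP_v\otimes P_v+\alpha S\otimes S\|=1$. An eigenvector attains it without knowledge of the signal matrices $P_v$ and $S$. Scalar weighting of the data sources can fall strictly short.

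## 1 Introduction

### 1.1 Overview

Spectral clustering encodes the data in a symmetric matrix and reads the classes off a few eigenvectors. Abbe, Fan and Wang [AFW22] proved that the hollowed Gram matrix is optimal for a mixture of two Gaussians when the signal-to-noise ratio diverges. For a network with logarithmic degrees and high-dimensional attributes, they showed that a weighted sum of two eigenvectors is optimal for two balanced classes. They left open the extension to more general random matrices, and to contextual models with several classes of unequal sizes.

We study both questions at the weakest signal for which efficient recovery is believed possible. This is the Kesten–Stigum (KS) threshold, where the uninformative fixed point of belief propagation becomes unstable. It has been reached one model at a time, with different tools for sparse graphs and dense matrices. We ask whether a single spectral construction always reaches it.

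Give each pair of nodes an $r\times r$ weight $T_{ij}=T_{ji}^\top$ of norm less than one. The *Bethe Hessian* $H=H(T)$ is the symmetric $nr\times nr$ matrix with blocks
$$
H_{ii}=I+\sum_{j\ne i}\Theta_{ij},\qquad H_{ij}=-(I+\Theta_{ij})T_{ij},\qquad \Theta_{ij}=T_{ij}T_{ji}(I-T_{ij}T_{ji})^{-1}. \tag{1}
$$
Suppose the weights are independent and their variances satisfy a stability condition. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $M=\mathbb ET$, and $\lambda_1\le\lambda_2\le\cdots$ those of $H$. Our main theorem says that
$$
\lambda_k\ge-o(1)\ \text{ if }\sigma_k\le1,\qquad \lambda_k\le-c(\sigma_k-1)+o(1)\ \text{ if }\sigma_k\ge1,
$$
and that the outlier eigenvectors correlate with those of $M$. The critical value is one whatever the sparsity or distribution of the noise.

In a latent class model we take $T_{ij}$ proportional to the posterior correlation matrix of the two labels given their own observation. The two conditions can then be met together throughout the region above the KS threshold.

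### 1.2 A canonical example

Let the labels $y_i$ be independent random signs. We observe a network $A$ with edge probabilities $(d/n)(1+Py_iy_j)$ and attributes $X_i=y_i\mu+z_i\in\mathbb R^p$, where $z_i\sim N(0,I)$. Assume that $d$ is fixed and $n/p\to\alpha$, and put $S=|\mu|^2$. Let $D$ be the degree matrix and $G$ the Gram matrix with its diagonal deleted. For numbers $R\in(-1,1)$ and $F\ge0$, our construction reduces to
$$
I+\frac{R^2D-RA}{1-R^2}+\frac{dR}{n}\mathbf 1\mathbf 1^\top+\frac{\alpha F^2I-FG/p}{1+\alpha F}.
$$
When $dR^2+\alpha F^2<1$, this matrix has a negative outlier exactly when $dRP+\alpha FS>1$. Suitable weights therefore exist exactly when $dP^2+\alpha S^2>1$, which is the information threshold of [DSMM18, LS23].

With $K$ classes, $P$ and $S$ become $(K-1)\times(K-1)$ matrices that need not commute. Then $R$ and $F$ must be matrices too. Section 4.3 gives an example with three classes in which every admissible scalar choice fails and a matrix choice succeeds.

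### 1.3 Related work

For one sparse network, the KS threshold was reached in [Mas14, MNS18, BLM18, AS18]. Stephan and Massoulié [SM22] handle scalar edge weights. Liu, Mohanty and Raghavendra [LMR21] use matrix-weighted non-backtracking walks in general sparse planted models.

The Bethe Hessian was proposed for clustering in [SKZ14], and its weighted form goes back to [WF09]. Stephan and Zhu [SZ25] analyzed it for one network. Dong and McKenzie [DM26a, DM26b] completed the outlier count and proved weak recovery for every average degree above one. Our results are thus not new for a single unweighted network. For dense data, optimal spectral methods are known in many spiked models [BBP05, PWBM18, MKK24, BCSvH24].

For contextual models with two balanced classes, the threshold was predicted in [DSMM18]. Lu and Sen [LS23] proved it using long self-avoiding walks. Multilayer versions appear in [MN23, GHL26]. Bandeira, Cipolloni, Schröder and van Handel [BCSvH24] give a spectral algorithm when the network is replaced by a Gaussian matrix.

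We know of no earlier algorithm at the threshold for bounded-degree contextual models with several or unbalanced classes, and of no eigenvector algorithm even for two balanced classes. Nor do we know an earlier theorem for arbitrary mixtures of sparse and dense measurements.

Our central step is a first moment bound with Gaussian smoothing. It is related in spirit to the entropy inequalities of Backhausz and Szegedy [BS19] and to Austin's annealed entropy [Aus25]. The lower bound follows the standard low-degree method [HS17, BBKMW21, Kun25].

### 1.4 Organization of the paper

Section 2 states the general theorem. Sections 3 and 4 apply it to pairwise and contextual models. Section 5 explains the proof, and Section 6 lists limitations. The appendices contain the proofs.

### 1.5 Notation

Vectors in $\mathbb R^{nr}$ are written in blocks $x=(x_i)$, and $|x|$ is the Euclidean norm. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_q$ for Schatten norms. The positive part of a symmetric matrix $X$ is $X_+$. A random $o(1)$ term tends to zero in probability, in operator norm if it is a matrix. "With high probability" is abbreviated w.h.p. The constants $c,C>0$ do not depend on $n$.

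## 2 Main results

### 2.1 Basic setup

Fix $r$. Let $(T_{ij})_{i<j}$ be independent random $r\times r$ matrices, with $T_{ji}=T_{ij}^\top$ and $T_{ii}=0$. Their laws may differ and may depend on $n$. Fix constants $\tau,\rho_0<1$ and $C_0$.

**Assumption 1 (Size).** $\|T_{ij}\|\le\tau$, $\ \|\mathbb ET_{ij}\|\le C_0/n$, and $\mathbb E\|T_{ij}\|^2\le C_0/n$.

**Assumption 2 (Stability).** There are deterministic matrices $I\preceq Q_i\preceq C_0I$ such that
$$
\sum_j\mathbb E\,[T_{ij}Q_jT_{ji}]\preceq\rho_0Q_i\qquad\text{for all }i.
$$

Assumption 1 admits bounded-degree graphs, dense arrays with entries of order $n^{-1/2}$, and everything in between. For $r=1$, Assumption 2 holds when every row has total second moment at most $\rho_0$.

### 2.2 The negative spectrum of the Bethe Hessian

**Theorem 2.1.** Under Assumptions 1 and 2, with $M=\mathbb ET$:

1. $H+M\succeq-o(1)$.
2. $H+(M-I)_+\succeq-o(1)$.
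3. If $\sigma_k\ge1$, then $\lambda_k\le-c(\sigma_k-1)+o(1)$, where $c$ depends only on $r,\tau,\rho_0,C_0$.

Suppose $\sigma_k\ge1+\varepsilon$ and $\sigma_{k+1}\le1$. Then w.h.p. $H$ has exactly $k$ eigenvalues below $-c\varepsilon/2$, and the others are at least $-o(1)$. By part 2, every unit vector $x$ in the outlier space satisfies $x^\top(M-I)_+x\ge c\varepsilon-o(1)$. So it has a non-vanishing projection on the top $k$ eigenvectors of $M$.

The theorem needs no trimming of high-degree nodes and no assumption on the rank of $M$.

## 3 Pairwise models

### 3.1 Problem setup

The nodes are split into a fixed number of known groups $V_g$, with $|V_g|/n\to\alpha_g>0$. Groups allow for bipartite data, such as samples and attribute coordinates. The labels $y_i\in[K]$ are independent, with a fixed law of full support in each group.

Put $r=K-1$. Encode the label as $\varphi_i\in\mathbb R^r$, by a map depending only on the group, so that $\mathbb E\varphi_i=0$ and $\mathbb E\varphi_i\varphi_i^\top=I$.

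Given the labels, the pairs produce independent observations $\omega_{ij}=\omega_{ji}$ in an arbitrary measurable space. The law of $\omega_{ij}$ depends on the labels only through $(y_i,y_j)$, and may depend on $n$. Define
$$
\ell_{ij}=\mathbb E[\varphi_i\mid\omega_{ij}],\qquad L_{ij}=\mathbb E[\varphi_i\varphi_j^\top\mid\omega_{ij}].
$$
We assume that the joint law of $(y_i,y_j,\ell_{ij},\ell_{ji},L_{ij})$ depends on the ordered pair $(i,j)$ only through its groups. By Bayes' formula, the density of $\omega_{ij}$ given the labels, relative to its marginal law, is
$$
1+\ell_{ij}^\top\varphi_i+\ell_{ji}^\top\varphi_j+\varphi_i^\top L_{ij}\varphi_j. \tag{2}
$$

**Assumption 3 (Asymptotics).** For $i\in V_g$ and $j\in V_h$, we have $n\,\mathbb E|\ell_{ij}|^2\to0$. For every matrix $A$, the limit $\Phi_{gh}(A)=\lim n\,\mathbb E[L_{ij}AL_{ij}^\top]$ exists.

The first condition says that there is no first-order information. For a network, it is the usual requirement that all classes have the same expected degree.

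Define a map on tuples of $r\times r$ matrices by
$$
\Phi(A)_g=\sum_h\alpha_h\Phi_{gh}(A_h),
$$
and let $\rho$ be its spectral radius. The KS threshold is $\rho=1$. The map is completely positive and self-adjoint for the inner product $\sum_g\alpha_g\langle A_g,A'_g\rangle$. Hence $\rho$ is its top eigenvalue.

A unit vector $x$ achieves *weak recovery* if w.h.p.
$$
\operatorname{ov}(x):=n^{-1/2}\max_g\Big\|\sum_{i\in V_g}x_i\varphi_i^\top\Big\|_2\ge c.
$$
Clipping the coordinates at $B/\sqrt n$ changes the overlap by $O(1/B)$. Randomized rounding of one of the $r$ coordinates therefore gives a set of nodes whose density differs between two classes by a constant.

### 3.2 The threshold

**Theorem 3.1.** Let Assumption 3 hold and $\rho>1$. Choose $s\in(\rho^{-1},\rho^{-1/2})$, and put
$$
T_{ij}=sL_{ij}\mathbf 1\{\|L_{ij}\|\le s^{-1/2}\}.
$$
Then $\lambda_1(H)\le-c$ w.h.p., and the bottom eigenvector of $H$ achieves weak recovery.

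Let $\mathbb P_0$ be the null model in which the observations are independent with the same marginal laws. Under $\mathbb P_0$, Theorem 2.1 gives $\lambda_1(H)\ge-o(1)$, so the bottom eigenvalue is also a consistent test.

A function has *degree* at most $D$ if it is a sum of functions that each depend on at most $D$ observations. This class contains all polynomials of degree $D$.

**Theorem 3.2.** Let Assumption 3 hold, with $\mathbb E|\ell_{ij}|^2=O(n^{-2})$ and $\rho<1$. If $D=o(n)$, every $f$ of degree at most $D$ satisfies $|\mathbb Ef|\le C(\mathbb E_0f^2)^{1/2}$.

This is the standard form of evidence that the threshold is computationally sharp. It cannot be an information bound in general, because exponential-time algorithms cross the KS threshold when $K$ is large [AS18].

## 4 Contextual stochastic block model

### 4.1 Problem setup

The labels are i.i.d. from any law of full support on $[K]$, and $\varphi_i=\varphi(y_i)$ is as above. Given the labels, we observe independently:

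- networks $A_1,\dots,A_m$, where $A_v$ has edge probabilities $(d_v/n)(1+\varphi_i^\top P_v\varphi_j)$;
- attributes $X_i=\mu_{y_i}+z_i\in\mathbb R^p$, with $z_i\sim N(0,I)$ and $n/p\to\alpha\in(0,\infty)$.

The degrees $d_v>0$ and the symmetric matrices $P_v$ are fixed. We have $\|P_v\|\le1$, since $P_v$ is a restriction of a Markov operator. The centers satisfy $\langle\mu_a,\mu_b\rangle=\varphi(a)^\top S_n\varphi(b)$ with $S_n\to S\succeq0$.

This covers every fixed block model with equal expected degrees, and every mean-zero Gaussian mixture whose centers have a convergent Gram matrix. Define
$$
\rho_{\rm ctx}=\Big\|\sum_vd_vP_v\otimes P_v+\alpha S\otimes S\Big\|.
$$

### 4.2 An aggregated spectral estimator

Take symmetric matrices $R_1,\dots,R_m$ and $F\succeq0$ of a common size. Call them *admissible* if
$$
\max_v\|R_v\|<1,\qquad\Big\|\sum_vd_vR_v\otimes R_v+\alpha F\otimes F\Big\|<1.
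$$
Delete the few pairs that are adjacent in more than one network. With $D_v$ the degree matrices and $G$ the hollowed Gram matrix, put
$$
\begin{aligned}
\mathcal H(R,F)=I&+\sum_v\Big[D_v\otimes R_v^2(I-R_v^2)^{-1}-A_v\otimes R_v(I-R_v^2)^{-1}+\frac{d_v}n\mathbf 1\mathbf 1^\top\otimes R_v\Big]\\
&+\alpha I\otimes F^2(I+\alpha F)^{-1}-\frac1pG\otimes F(I+\alpha F)^{-1}.
\end{aligned}
$$
Replacing $d_v$ by the empirical mean degree changes this matrix by $o(1)$. Finally, let
$$
\sigma(R,F)=\lambda_{\max}\Big(\sum_vd_vR_v\otimes P_v+\alpha F\otimes S\Big).
$$

### 4.3 Analysis of the estimator

**Theorem 4.1.** Let $(R,F)$ be admissible.

1. If $\sigma(R,F)\le1$, then $\mathcal H(R,F)\succeq-o(1)$.
2. If $\sigma(R,F)>1$, then $\lambda_{\min}(\mathcal H(R,F))\le-c$ w.h.p.
3. For each $\varepsilon>0$, w.h.p. every unit $x$ with $x^\top\mathcal H(R,F)x\le-\varepsilon$ has $\operatorname{ov}(x)\ge c\varepsilon$.

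Part 3 holds even for badly chosen weights. One may therefore search over the weights and keep the most negative eigenvalue.

**Corollary 4.2.**

1. For each $\varepsilon>0$ there is a finite set $\mathcal N$ of admissible weights, depending only on $K,m,(d_v),\alpha,\varepsilon$, with the following property. Choose the member of $\mathcal N$ that minimizes $\lambda_{\min}(\mathcal H)$. Its bottom eigenvector achieves weak recovery whenever $\rho_{\rm ctx}\ge1+\varepsilon$.
2. Suppose $\rho_{\rm ctx}<1$. Draw the centers with coordinates $\mu_a(k)=u_k^\top S^{1/2}\varphi(a)/\sqrt p$, where the $u_k$ are independent copies of $\varphi_1$. Then the conclusion of Theorem 3.2 holds.

**Why matrix weights are needed.** For admissible scalar weights, the Cauchy–Schwarz inequality gives $\sigma(R,F)^2\le\rho_{\rm sc}$, where
$$
\rho_{\rm sc}=\max_{|a|=1}\Big\{\sum_vd_v(a^\top P_va)^2+\alpha(a^\top Sa)^2\Big\}.
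$$
Take three balanced classes and one network. Let $P=\frac12\operatorname{diag}(1,-1)$ and $S=\varsigma bb^\top$, with $b=(1,1)^\top/\sqrt2$ and $d/4=\alpha\varsigma^2=\nu$.

On the span of $I$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the map $A\mapsto dPAP+\alpha SAS$ has matrix $\frac\nu2\left(\begin{smallmatrix}3&1\\1&-1\end{smallmatrix}\right)$. Its other eigenvalues are $\pm\nu$. Hence
$$
\rho_{\rm ctx}=\frac{1+\sqrt5}2\,\nu,\qquad\rho_{\rm sc}=\nu\max_{|z|\le1}\Big\{1-z^2+\frac{(1+z)^2}4\Big\}=\frac43\nu.
$$
At $\nu=0.7$, each source alone is below its own threshold, and no admissible scalar weights produce a negative outlier. Matrix weights achieve weak recovery.

## 5 Proof ideas

Put
$$
\Gamma(T)=\begin{pmatrix}I&T\\T^\top&I\end{pmatrix},\qquad\mathsf E(T)=\Gamma(T)^{-1}-I.
$$
Definition (1) is equivalent to
$$
x^\top Hx=|x|^2+\sum_{i<j}(x_i,x_j)^\top\mathsf E(T_{ij})(x_i,x_j). \tag{3}
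$$
Centering the weights changes $H$ by $M+o(1)$, so the main task is to prove positivity for centered weights.

### 5.1 Inverting by paths

On a tree, the blocks of $H^{-1}$ are products of weights along paths. For centered weights the same formula gives an approximate inverse $W$, and stability makes the path sum converge. Moreover, $u^\top Wu\approx|u|^2$ for deterministic $u$. This is why the critical eigenvalue of $M$ is one.

### 5.2 A first moment bound

An approximate inverse does not exclude a single negative eigenvalue. To do that, we use a Gaussian partition function $Z$, normalized so that $\mathbb EZ=1$.

A Gaussian vector with covariance close to $H^{-1}$ shows that $\log Z\ge-o(n)$. Shifting its mean to $z$ gains $-z^\top Hz/2$, while the normalization costs only $O(|z|^4/n)$. A delocalized negative direction, scaled to small amplitude, would therefore make $Z$ very large. Markov's inequality rules this out.

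### 5.3 Localized vectors

The large weights form a graph of polylogarithmic degree. Small sets in that graph span barely more edges than vertices, and (3) is almost nonnegative on such sets. The small weights are then added by a known matrix concentration inequality.

## 6 Discussion

The results concern the threshold. We do not determine the optimal overlap above it, or the entrywise law of the outlier eigenvectors. The lower bound applies to detection by low-degree functions and is not a proof of computational hardness. Theorem 3.1 uses the law of the observations, and we have removed that requirement only for the contextual model. Measurements involving three or more nodes are not covered.

## Appendix A. Useful facts

**Fact A.1.** Fix $\tau<1$ and let $\|T\|\le\tau$.

(a) For $z=(z_1,z_2)$, we have $z^\top\mathsf E(T)z\ge-\min(|z_1|^2,|z_2|^2)$. Also $\mathsf E(T)\succeq-\frac\tau{1+\tau}I$.

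(b) $\mathsf E(T)=\left(\begin{smallmatrix}TT^\top&-T\\-T^\top&T^\top T\end{smallmatrix}\right)+O(\|T\|^3)$. If $T'$ and $T+T'$ also have norm at most $\tau$, then
$$
\|\mathsf E(T+T')-\mathsf E(T)-\mathsf E(T')\|\le C\|T\|\|T'\|.
$$

(c) The form $\sum_{i<j}(x_i,x_j)^\top F_{ij}(x_i,x_j)$ has norm at most $\max_i\sum_j\|F_{ij}\|$.

*Proof.* Completing the square gives $z^\top\Gamma^{-1}z\ge\max(|z_1|^2,|z_2|^2)$, and $\|\Gamma\|\le1+\tau$. This proves (a). Part (b) is Taylor's formula, since $\mathsf E$ is smooth and $\mathsf E(0)=0$. Part (c) follows by bounding each term by $\|F_{ij}\|(|x_i|^2+|x_j|^2)$. ∎

The next fact is the only deep external input.

**Fact A.2** ([BvH24, BBvH23, Leh99]). Let the $N\times N$ matrix $X$ be a sum of independent centered symmetric matrices of norm at most $\kappa$. Put $\varsigma^2=\|\mathbb EX^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $X$. For any deterministic $\Omega\succ0$, with probability $1-O(1/N)$,
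$$
X\preceq\Omega^{-1}+\mathbb E[X\Omega X]+C\eta I,
$$
where $C$ is universal and
$$
\eta=\sqrt{v\varsigma}(\log N)^{3/4}+v\sqrt{\log N}+\kappa^{1/3}(\varsigma\log N)^{2/3}+\kappa\log N.
$$

To obtain this form, let $A_0=-\Omega^{-1}-\mathbb E[X\Omega X]$. The spectrum universality theorem of [BvH24] and the intrinsic freeness theorem of [BBvH23] hold for an arbitrary deterministic mean. Together they bound $\lambda_{\max}(A_0+X)$ by the upper edge of the free model plus $C\eta$. By Lehner's formula, that edge is at most $\lambda_{\max}(A_0+\Omega^{-1}+\mathbb E[X\Omega X])=0$.

## Appendix B. The approximate inverse

In Appendices B and C, the weights satisfy Assumptions 1 and 2 and are **centered**.

For a self-avoiding path $\gamma$, let $T_\gamma$ be the ordered product of its weights, with $T_\gamma=I$ for length zero. For $L\ge2$, define
$$
W_{ij}=\sum_{\gamma:i\to j,\ |\gamma|\le L}T_\gamma,\qquad\Delta=I-HW.
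$$
In particular, $W_{ii}=I$.

**A counting rule.** We will expand moments into products of $O(L)$ factors. Each factor is an entry of a smooth function of one $T_{ab}$ that vanishes at zero. One such factor has mean $O(1/n)$, by centering. A product of two or more on the same pair has absolute mean $O(1/n)$.

Suppose the pairs in a product form a graph with $v$ vertices and $e$ edges. Summing over all placements of that graph gives at most $C^Ln^{v-e}$. There are at most $(CL)^{CL}$ shapes, and we write $C_L$ for any constant of this size. Thus:

- connected shapes contribute at most $C_Ln$;
- connected shapes containing a cycle contribute at most $C_L$;
- inserting weights $|u_j||u_{j'}|$ at two marked vertices multiplies these bounds by $|u|^2/n$.

**Lemma B.1.** For deterministic $u$ and $u'$,
$$
\mathbb E|Wu|^2\le C|u|^2,\qquad\mathbb E|\Delta u|^2\le\Big(C\rho_0^L+\frac{C_L}n\Big)|u|^2,\qquad\mathbb E\langle u',(W-I)u\rangle^2\le\frac{C_L}n|u|^2|u'|^2,
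$$
where $C$ does not depend on $L$. If $\max_i|u_i|\le C/\sqrt n$, then $\operatorname{Var}|Wu|^2\le C_L/n$.

*Proof.* Apply Assumption 2 to one edge at a time, starting from the far end. Paths of length $l$ from a fixed node then satisfy $\sum_\gamma\mathbb E\|T_\gamma\|_2^2\le C\rho_0^l$. Reversing the paths gives
$$
\sum_{|\gamma|=l}\mathbb E|T_\gamma u_{\mathrm{end}(\gamma)}|^2\le C\rho_0^l|u|^2. \tag{4}
$$
Paths with different edge sets are orthogonal, by centering. This proves the first bound. It also proves the third, because there are at most $n^{l-1}$ paths of length $l$ with given endpoints.

For the second bound, expand
$$
(HW)_{ij}=W_{ij}+\sum_k\Theta_{ik}W_{ij}-\sum_k(I+\Theta_{ik})T_{ik}W_{kj}.
$$
In the last sum, consider the path starting at $k$.

- If it avoids $i$, it extends to a path from $i$. These terms cancel the nontrivial paths in $W_{ij}$, and the terms of the middle sum in which $k$ is the first step.
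- If its first step is to $i$, use $(I+\Theta_{ik})T_{ik}T_{ki}=\Theta_{ik}$. These terms cancel those of the middle sum whose path avoids $k$.

The cancellations are exact except at maximal length. With $\gamma$ running from $i$ to $j$, and $\gamma_1$ its first step, we get
$$
\Delta_{ij}=\sum_{|\gamma|=L+1}(I+\Theta_{i\gamma_1})T_\gamma-\sum_{|\gamma|=L}\sum_{k\notin\gamma}\Theta_{ik}T_\gamma+\Delta'_{ij},
$$
where every term of $\Delta'$ contains a cycle.

Apply each of the three parts to $u$ and square. Shapes containing a cycle contribute at most $C_L|u|^2/n$. In a tree shape, two distinct paths of equal length from $i$ leave a last edge that occurs once as a centered factor. So only equal paths survive.

For equal paths, use (4). In the second part, also use that $\sum_{k\notin\gamma}\|\Theta_{ik}\|$ is independent of $T_\gamma$ and has bounded second moment. This proves the second bound.

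Finally, two terms of $|Wu|^2$ are independent unless they share a pair. Their joint shape is then connected and carries four factors of size $O(n^{-1/2})$ from $u$. This gives the variance bound. ∎

**Lemma B.2.** Fix $a>0$, and let $\delta=(\log n)^{-a}$. Put
$$
\Sigma=(H^2+\delta^2I)^{-1/2},\qquad\beta=-\sum_{i<j}\log\det\Gamma(T_{ij}).
$$
For large $n$,
$$
\mathbb E\|\Sigma\|_2^2+\mathbb E\|H\|_4^4\le Cn,\qquad\mathbb E|\log\det\Sigma+\beta|\le C\delta^{1/2}n,\qquad\mathbb E\sum_i\|\Sigma_{ii}-I\|\le C\delta^{1/4}n.
$$

*Proof.* For $t\in[0,1]$, let $H_t,W_t,\Delta_t,\beta_t$ correspond to the weights $tT$. Dots denote derivatives in $t$. All bounds below are uniform in $t$.

Choose $L=O(\log\log n)$ with $\rho_0^L\le\delta^2$. Then $C_L=n^{o(1)}$. Averaging Lemma B.1 over random sign vectors gives
$$
\mathbb E\|W_t\|_2^2\le Cn,\qquad\mathbb E\|\Delta_t\|_2^2\le C\delta^2n.
$$
The counting rule gives $\mathbb E\|H_t\|_4^4+\mathbb E\|\dot H_t\|_4^4\le Cn$.

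Let $\mathcal R_t=(H_t+\mathrm i\delta)^{-1}$. Then
$$
\mathcal R_t-W_t=\delta\mathcal R_t\,(\Delta_t/\delta-\mathrm iW_t). \tag{5}
$$
Since $\|\delta\mathcal R_t\|\le1$, this gives $\mathbb E\|\mathcal R_t\|_2^2\le Cn$, and hence $\mathbb E\|\delta\mathcal R_t\|_4^4\le C\delta^2n$. Hölder's inequality in (5) now yields
$$
\mathbb E\|\mathcal R_t-W_t\|_1\le C\delta n,\qquad\mathbb E|\operatorname{tr}\dot H_t(\mathcal R_t-W_t)|\le C\delta^{1/2}n. \tag{6}
$$

In $\operatorname{tr}\dot H_tW_t$, the paths of length zero and one contribute exactly
$$
\sum_{i<j}\operatorname{tr}\Big[\Gamma(tT_{ij})\,\frac{d}{dt}\Gamma(tT_{ij})^{-1}\Big]=\dot\beta_t.
$$
Each longer path closes a cycle. Two edge-disjoint cycles give a product of mean zero, so these terms have total second moment at most $C_L$.

Integrating $\frac d{dt}\operatorname{tr}\log(H_t+\mathrm i\delta)=\operatorname{tr}\dot H_t\mathcal R_t$ from $H_0=I$ gives
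$$
\mathbb E|\operatorname{tr}\log(H+\mathrm i\delta)-\beta|\le C\delta^{1/2}n. \tag{7}
$$
The real part of (7) is the determinant estimate. Also $\|\Sigma\|_2=\|\mathcal R_1\|_2$, which gives the bound on $\|\Sigma\|_2$.

Let $\theta_k=\arg(\lambda_k+\mathrm i\delta)\in(0,\pi)$. The imaginary part of (7) gives $\mathbb E\sum_k\theta_k\le C\delta^{1/2}n$. Therefore
$$
\mathbb E\|\Sigma-\mathcal R_1\|_1\le\mathbb E\Big[\|\mathcal R_1\|_2\Big(\sum_k\theta_k^2\Big)^{1/2}\Big]\le C\delta^{1/4}n.
$$
Combine this with (6). Since $W_{ii}=I$, we have $\sum_i\|\Sigma_{ii}-I\|\le\|\Sigma-W\|_1$, which completes the proof. ∎

## Appendix C. Positivity for centered weights

### C.1 Delocalized vectors

**Proposition C.1.** Let $\delta=(\log n)^{-a}$. W.h.p., every $z$ with $\max_i|z_i|\le1$ satisfies
$$
z^\top Hz\ge-\delta^{1/20}n-C|z|^4/n.
$$

*Proof.* For $s\in\mathbb R^{2r}$, let
$$
k_T(s)=\det\Gamma(T)^{-1/2}e^{-s^\top\mathsf E(T)s/2}.
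$$
This is the density of $N(0,\Gamma(T))$ relative to $N(0,I)$. Put $\bar k_{ij}(s)=\mathbb Ek_{T_{ij}}(s)$. With $\gamma_0$ the standard Gaussian measure on $\mathbb R^{nr}$, define
$$
Z=\int\prod_{i<j}\frac{k_{T_{ij}}(s_i,s_j)}{\bar k_{ij}(s_i,s_j)}\,d\gamma_0(s).
$$
By independence, $\mathbb EZ=1$. Hence $\log Z\le\log n$ w.h.p.

*Step 1: a trial covariance.* Choose $\kappa_0>0$ with $2(1+\kappa_0)\tau<1+\tau$. Let $\mathcal B=\{i:\|\Sigma_{ii}-I\|>\kappa_0\}$. Obtain $\Sigma'$ from $\Sigma$ by replacing the rows and columns in $\mathcal B$ by those of the identity. Fischer's inequality gives
$$
\log\det\Sigma'\ge\log\det\Sigma-r\sum_i\|\Sigma_{ii}-I\|.
$$
The difference $\Sigma'-\Sigma$ is supported on the rows and columns in $\mathcal B$, so
$$
|\operatorname{tr}H(\Sigma'-\Sigma)|\le C|\mathcal B|^{1/4}\|H\|_4(\|\Sigma\|_2+\sqrt n).
$$
Also $\operatorname{tr}H\Sigma\le nr$. By Lemma B.2 and Hölder's inequality, there is a random $\mathcal E\ge0$ with $\mathbb E\mathcal E\le C\delta^{1/16}n$ such that
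$$
\beta+\log\det\Sigma'-\operatorname{tr}H\Sigma'+nr\ge-\mathcal E,\qquad\sum_i\|\Sigma'_{ii}-I\|+\|\Sigma'\|_2\le\mathcal E. \tag{8}
$$

*Step 2: the normalization.* Let $|a_1|,|a_2|\le1$. Let $\Lambda\succeq0$ be a $2r\times2r$ matrix whose diagonal blocks are within $\kappa_0$ of $I$. Denote by $g(T,\Lambda)$ the mean of $k_T$ under $N((a_1,a_2),\Lambda)$.

We have $\|\Lambda\|\le2(1+\kappa_0)$. By Fact A.1(a) and the choice of $\kappa_0$, the Gaussian integral $g$ is finite and smooth on this compact convex set of parameters. Moreover,
$$
g(0,\Lambda)=1,\qquad g(T,I)=e^{a_1^\top Ta_2}.
$$
Taylor's formula shows that $g(T,\Lambda)-g(T,I)$ is a linear function of $T$ plus $O(\|T\|^2\|\Lambda-I\|)$. Since $T_{ij}$ is centered,
$$
\mathbb Eg(T_{ij},\Lambda)-1\le\frac Cn\big(\|\Lambda-I\|+|a_1|^2|a_2|^2\big).
$$
Let $\nu=N(z,\Sigma')$. Use $\log\bar k\le\bar k-1$ and sum over the pairs. By (8),
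$$
\sum_{i<j}\int\log\bar k_{ij}\,d\nu\le C\mathcal E+C|z|^4/n. \tag{9}
$$

*Step 3: the variational bound.* By (3) and the formula for Gaussian relative entropy,
$$
\sum_{i<j}\int\log k_{T_{ij}}\,d\nu-\mathrm{KL}(\nu\|\gamma_0)=\tfrac12\big(\beta+\log\det\Sigma'-\operatorname{tr}H\Sigma'+nr-z^\top Hz\big).
$$
The Gibbs variational inequality holds for every $\nu$, including one that depends on the realized weights. Together with (8) and (9), it gives
$$
\log Z\ge-\tfrac12z^\top Hz-C\mathcal E-C|z|^4/n
$$
for all $z$ simultaneously. Markov's inequality for $\mathcal E$ completes the proof. ∎

### C.2 All vectors

**Proposition C.2.** For centered weights, $H\succeq-o(1)$.

*Proof. Step 1: heavy and light weights.* Call a pair *heavy* if $\|T_{ij}\|>\kappa:=(\log n)^{-3}$. This has probability at most $q/n$, where $q=C(\log n)^6$. Let $m_{ij}$ be the mean of $T_{ij}$ given that the pair is not heavy. Centering gives $\|m_{ij}\|\le C(\log n)^3/n$.

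Set $T'_{ij}=T_{ij}$ on heavy pairs and $T'_{ij}=m_{ij}$ on the others. This is a conditional expectation of $T_{ij}$. Hence $T'$ is centered and satisfies Assumptions 1 and 2.

Set $T''_{ij}=T_{ij}-m_{ij}$ on pairs that are not heavy. On heavy pairs, draw $T''_{ij}$ independently from that same conditional law. Then $T''$ is centered and independent of $T'$, with $\|T''_{ij}\|\le2\kappa$ and $\mathbb E\|T''_{ij}\|^2\le C/n$.

Put $D''_{ii}=\sum_j\mathbb ET''_{ij}T''_{ji}$. Bernstein's inequality gives w.h.p., uniformly in $i$,
$$
\sum_j\|T''_{ij}\|^2\le C,\qquad\sum_jT''_{ij}T''_{ji}=D''_{ii}+o(1),\qquad\sum_{j:\,ij\text{ heavy}}\|T''_{ij}\|=o(1).
$$
By Fact A.1(b) and (c), with $D''$ block diagonal,
$$
H(T)=H(T')+D''-T''+o(1). \tag{10}
$$

*Step 2: the heavy part.* Fix $\varepsilon\in(0,1)$. W.h.p. the graph of heavy pairs has maximum degree at most $(\log n)^7$. Also, w.h.p. every set $\mathcal S$ of at most $nq^{-3/\varepsilon}$ nodes spans at most $(1+\varepsilon)|\mathcal S|$ heavy edges. Indeed, the union bound for the latter event is
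$$
\sum_{1\le s\le nq^{-3/\varepsilon}}\big[Cq^2(s/n)^\varepsilon\big]^s=o(1).
$$
By the fractional Hall theorem, each edge inside such a set can divide a unit mass between its endpoints so that no node receives more than $1+\varepsilon$. Consequently,
$$
\sum_{ij\text{ heavy},\ i,j\in\mathcal S}\min(|x_i|^2,|x_j|^2)\le(1+\varepsilon)\sum_{i\in\mathcal S}|x_i|^2. \tag{11}
$$

Let $|x|=1$. For $0\le k\le k_*=\lceil1/\varepsilon\rceil$, put
$$
B_k=(\log n)^{10/\varepsilon+4k},\qquad\mathcal S_k=\{i:|x_i|>B_k/\sqrt n\}.
$$
Since $|\mathcal S_k|\le n/B_k^2$, inequality (11) applies to these sets. For $k\ge1$, let $b_k$ be the sum of $|x_j|^2$ over heavy edges with $i\in\mathcal S_k$ and $j\notin\mathcal S_k$.

Edges with $j\notin\mathcal S_{k-1}$ contribute at most $(\log n)^7B_{k-1}^2/B_k^2=o(1)$ to $b_k$. Every other edge lies in $\mathcal S_0$ and is counted for only one $k$. By (11), these edges contribute at most $2$ in total. Hence some $k$ has $b_k\le2\varepsilon+o(1)$.

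Let $v$ be $x$ with its blocks in $\mathcal S_k$ set to zero. Compare (3) at $x$ and at $v$.

- The diagonal terms and heavy edges inside $\mathcal S_k$ add at least $-\varepsilon$, by Fact A.1(a) and (11).
- The heavy boundary edges add at least $-Cb_k$, by Fact A.1(a).
- The other pairs change the form by at most $C(\log n)^3\sqrt{|\mathcal S_k|/n}+o(1)=o(1)$.

Thus $x^\top H(T')x\ge v^\top H(T')v-C\varepsilon-o(1)$. Apply Proposition C.1 to $T'$ and $z=\sqrt n\,v/B_{k_*}$. For $a$ large enough,
$$
v^\top H(T')v\ge-B_{k_*}^2\delta^{1/20}-C/B_{k_*}^2=-o(1).
$$
All these bounds are uniform in $x$, and $\varepsilon$ is arbitrary. So $H(T')\succeq-o(1)$.

*Step 3: the light part.* Condition on $T'$ and let $\Omega=(H(T')^2+\delta^2I)^{-1/2}$. Step 2 gives $\Omega^{-1}\preceq H(T')+o(1)$.

The diagonal blocks of $\mathbb E[T''\Omega T'']$ are $\sum_j\mathbb ET''_{ij}\Omega_{jj}T''_{ji}$. They differ from $D''_{ii}$ by at most $(C/n)\sum_j\|\Omega_{jj}-I\|$. Its off-diagonal blocks are $\mathbb ET''_{ij}\Omega_{ji}T''_{ij}$, with total Frobenius norm at most $C\|\Omega\|_2/n$. By Lemma B.2, both errors are $o(1)$.

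Apply Fact A.2 to $T''$, with $\varsigma=O(1)$, $v=O(n^{-1/2})$ and summands of norm at most $2(\log n)^{-3}$. It gives
$$
T''\preceq H(T')+D''+o(1).
$$
Together with (10), this proves the proposition. ∎

## Appendix D. Proof of Theorem 2.1

Let $\tilde T=T-M$ and $\tilde H=H(\tilde T)$. The centered weights satisfy both assumptions, with slightly changed constants. Bernstein's inequality gives $\max_i\sum_j\|\tilde T_{ij}\|^2\le C\log n$ w.h.p. Hence $\max_i\sum_j\|\tilde T_{ij}\|\|M_{ij}\|=o(1)$, and Fact A.1 gives
$$
H=\tilde H-M+o(1).
$$
Part 1 now follows from Proposition C.2.

**Part 2.** Fix $\varepsilon>0$. Let $U$ collect the orthonormal eigenvectors of $M$ with eigenvalue above $\varepsilon$, and let $\Lambda$ be the diagonal matrix of those eigenvalues. Since $\|M\|_2\le C$, there are at most $C/\varepsilon^2$ of them.

Form $W$ from $\tilde T$ and put $V=WU$. Choose $L$ large but fixed. By Lemma B.1, with probability at least $1-\varepsilon-o(1)$,
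$$
\|\tilde HV-U\|(1+\|V\|)\le\varepsilon,\qquad\|U^\top V-I\|\le\varepsilon,\qquad\|V\|\le C_\varepsilon. \tag{12}
$$
For a unit vector $x$, apply Proposition C.2 to $x-VU^\top x$. Expanding the quadratic form and using (12) gives
$$
x^\top\tilde Hx\ge|U^\top x|^2-C\varepsilon-o(1).
$$
Also $M\preceq U\Lambda U^\top+\varepsilon I$. Therefore
$$
H\succeq U(I-\Lambda)U^\top-C\varepsilon-o(1)\succeq-(M-I)_+-C\varepsilon-o(1).
$$
Let $\varepsilon\to0$.

**Part 3.** Now let $U$ collect the top $k$ eigenvectors of $M$. Since $\sigma_k\ge1$, we have $k\le\|M\|_2^2\le C$. The eigenvalue equation shows that each column of $U$ has blocks of size $O(n^{-1/2})$.

The mean and variance bounds of Lemma B.1 give $\|V\|^2\le C$ w.h.p., with $C$ independent of $L$. Apply the third bound of that lemma to each row of $M$. These rows have norm $O(n^{-1/2})$, so $\mathbb E\|M(V-U)\|_2^2\le C_L/n$. With (12), we obtain
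$$
V^\top HV=I-\Lambda+O(\varepsilon)+o(1).
$$
By (12), the singular values of $V$ are at least $1-\varepsilon$. The min–max principle gives
$$
\lambda_k\le-(\sigma_k-1)/C+O(\varepsilon)+o(1).
$$
Let $\varepsilon\to0$. ∎

## Appendix E. Proofs of Section 3

### E.1 Proof of Theorem 3.1

Condition on labels for which, in each group, the averages of $\varphi_i$ and $\varphi_i\varphi_i^\top$ converge to $0$ and $I$. The matrices $L_{ij}$ and the densities (2) are uniformly bounded.

The conditional Cauchy–Schwarz inequality gives
$$
\|L_{ij}\|^2\le(1+C|\ell_{ij}|)(1+C|\ell_{ji}|).
$$
Since $s<1$, the truncation acts with probability $o(1/n)$. Also $\mathbb EL_{ij}=0$ and $\mathbb E\|L_{ij}\|(|\ell_{ij}|+|\ell_{ji}|)=o(1/n)$. By (2),
$$
M_{ij}=s\,\mathbb E_L\big[L\,(\varphi_i^\top L\varphi_j)\big]+o(1/n),
$$
where $L$ has the marginal law of $L_{ij}$. Assumption 1 follows, with $\tau=\sqrt s$.

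Let $\Pi$ project onto the vectors of the form $x_i=A_{g(i)}\varphi_i$, where $g(i)$ is the group of $i$. The last display shows that $M=\Pi M\Pi+o(1)$, and that $M$ acts on the tuple $(A_g)$ as $s\Phi+o(1)$. Hence $\sigma_1\to s\rho>1$.

Choose $\rho'$ with $\rho<\rho'<s^{-2}$, and put $Q=\sum_{l\ge0}(\Phi/\rho')^l(I)$. Then $Q\succeq I$ and $\Phi(Q)\preceq\rho'Q$. Expand the second moments using (2). The terms linear in $\varphi_j$ average out, and the term in $\ell_{ij}$ is negligible. Uniformly in $i$,
$$
\sum_j\mathbb E[T_{ij}Q_{g(j)}T_{ji}\mid y]=s^2\Phi(Q)_{g(i)}+o(1).
$$
So Assumption 2 holds.

Theorem 2.1 gives $\lambda_1\le-c$ w.h.p. By its first part, the bottom eigenvector satisfies $c-o(1)\le x^\top Mx\le C|\Pi x|^2+o(1)$. This is weak recovery. ∎

### E.2 Proof of Theorem 3.2

Let $y'$ be an independent copy of the labels. For a pair $e$, let $h_e(y)$ be the density (2) minus one. Put $J_e=\langle h_e(y),h_e(y')\rangle_{L^2(\mathbb P_0)}$ and $J=\sum_eJ_e$. The orthogonal decomposition for product measures gives
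$$
\sup_{\deg f\le D}\frac{(\mathbb Ef)^2}{\mathbb E_0f^2}=\sum_{|\mathcal A|\le D}\mathbb E\prod_{e\in\mathcal A}J_e\le\mathbb E\sum_{k\le D}\frac{J^k}{k!}.
$$
The inequality holds because the mean of every monomial in the $J_e$ is a squared norm.

Put $\xi_g=|V_g|^{-1/2}\sum_{i\in V_g}\varphi_i\varphi_i'^\top$. The terms of $J$ that involve only $L$ sum to
$$
\tfrac12\sum_{g,h}\sqrt{\alpha_g\alpha_h}\,\langle\xi_g,\Phi_{gh}(\xi_h)\rangle+o(|\xi|^2)+O(1).
$$
Since $\mathbb E|\ell_{ij}|^2=O(n^{-2})$, the terms with two factors $\ell$ total $O(1)$. Those with one such factor total $O(1+|\xi|)$. Hence, for some $\rho'<1$,
$$
|J|\le\rho'|\xi|^2/2+C.
$$
In particular, $|J|\le Cn$.

The vector $\xi$ has identity covariance and is a sum of independent centered vectors of size $O(n^{-1/2})$. Fix $\rho''\in(\rho',1)$. Bernstein's inequality and a net of the sphere give
$$
\mathbb P(|\xi|\ge t)\le Ce^{-\rho''t^2/2}\qquad(t\le c\sqrt n).
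$$
On $\{|\xi|\le c\sqrt n\}$, bound the truncated exponential by $e^{|J|}$, whose mean on this event is bounded. The complement has probability $e^{-\Omega(n)}$. There the truncated exponential is at most $\sum_{k\le D}(Cn)^k/k!=e^{o(n)}$. ∎

## Appendix F. Proofs of Section 4

### F.1 Proof of Theorem 4.1

The law of $G$ is unchanged by rotating $\mathbb R^p$. We may therefore assume that $\mu_a=US_n^{1/2}\varphi(a)$, where $U$ has orthonormal columns and rows $U_k$ of norm $O(p^{-1/2})$. Condition on typical labels, as in Appendix E.1.

**The linearized matrix.** Add one node for each attribute coordinate $k$. Use the weights
$$
T_{ij}=\sum_v\big((A_v)_{ij}-d_v/n\big)R_v,\qquad T_{ik}=X_{ik}F^{1/2}/\sqrt p,
$$
and give zero weight to pairs of coordinates. Truncate $X_{ik}$ at $\log n$. This changes nothing w.h.p. and has a negligible effect on the moments. Deleting repeated edges changes each mean by $O(n^{-2})$. Assumption 1 holds.

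By admissibility, there is $Q\succ0$ with $\sum_vd_vR_vQR_v+\alpha FQF\prec Q$. Assign $Q$ to the samples and $\alpha F^{1/2}QF^{1/2}+\eta I$ to the coordinates. For small $\eta$, this verifies Assumption 2 after rescaling.

The squared row and column norms of $X/\sqrt p$ are $1+o(1)$ and $\alpha+o(1)$, uniformly. Put $N=X\otimes F^{1/2}/\sqrt p$ and $E=I\otimes(I+\alpha F)$. Fact A.1 gives
$$
H(T)=\begin{pmatrix}\mathcal H+NE^{-1}N^\top&-N\\-N^\top&E\end{pmatrix}+o(1),
$$
and $\|N\|\le C$ w.h.p. For the displayed matrix, $x^\top\mathcal Hx$ is the minimum over $w$ of the quadratic form at $(x,w)$. The minimizer satisfies $|w|\le C|x|$.

**The mean.** Up to $o(1)$, the matrix $M$ is supported on vectors of the form $x_i=A\varphi_i/\sqrt n$ and $w_k=A'U_k^\top$. In the coordinates $(A,A')$ it converges to
$$
\begin{pmatrix}\sum_vd_vR_v\otimes P_v&\sqrt\alpha\,F^{1/2}\otimes S^{1/2}\\\sqrt\alpha\,F^{1/2}\otimes S^{1/2}&0\end{pmatrix}.
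$$
By a Schur complement, its top eigenvalue exceeds one exactly when $\sigma(R,F)>1$. Parts 1 and 2 follow from Theorem 2.1 and the minimization over $w$.

For part 3, extend $x$ by its minimizer $w$. The first part of Theorem 2.1 gives
$$
\varepsilon-o(1)\le(x,w)^\top M(x,w)\le C\operatorname{ov}(x)+o(1).
$$
The last inequality holds because every nonzero block of the limiting mean involves the samples. ∎

### F.2 Proof of Corollary 4.2

**Part 1.** Put $\vartheta=(1+\varepsilon)^{-1/4}$. Let $\mathcal N$ be an $\eta$-net of the compact set of $r\times r$ weights satisfying
$$
\max_v\|R_v\|\le\vartheta,\qquad F\succeq0,\qquad\Big\|\sum_vd_vR_v\otimes R_v+\alpha F\otimes F\Big\|\le\vartheta^2.
$$
With $s=\vartheta/\sqrt{\rho_{\rm ctx}}$, the weights $(sP_v,sS)$ belong to this set and have $\sigma=\vartheta\sqrt{\rho_{\rm ctx}}$.

Both $d_v\|P_v\|^2$ and $\alpha\|S\|^2$ are at most $\rho_{\rm ctx}$. A nearby member of $\mathcal N$ therefore has
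$$
\sigma\ge\Big(\vartheta-\eta\sum_v\sqrt{d_v}-\eta\sqrt\alpha\Big)\sqrt{\rho_{\rm ctx}}.
$$
This exceeds one for an $\eta$ depending only on the stated parameters. By part 2 of Theorem 4.1, the smallest eigenvalue over $\mathcal N$ is at most $-c$ w.h.p. Apply part 3 to each of the finitely many members.

**Part 2.** The samples and coordinates form a pairwise model with two groups. Expanding the posterior gives, with errors $O(1/n)$ in $L^2$,
$$
L_{ij}\approx\sum_v\big((A_v)_{ij}-d_v/n\big)P_v,\qquad L_{ik}\approx X_{ik}S^{1/2}/\sqrt p,\qquad\ell\approx0.
$$
Hence $\mathbb E|\ell|^2=O(n^{-2})$, and
$$
\Phi(A,A')=\Big(\sum_vd_vP_vAP_v+S^{1/2}A'S^{1/2},\ \alpha S^{1/2}AS^{1/2}\Big).
$$
Since $\rho_{\rm ctx}<1$, there is $Q\succ0$ with $\sum_vd_vP_vQP_v+\alpha SQS\prec Q$. For small $\eta$, the map $\Phi$ strictly decreases the positive definite pair $(Q,\ \alpha S^{1/2}QS^{1/2}+\eta I)$. Its spectral radius is thus below one, and Theorem 3.2 applies. ∎
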